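# The Cost of Alternation in Refinement Modal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Refinement modal logic extends multi-agent modal logic with quantifiers over the refinements of a model. These quantifiers can be eliminated. We determine what elimination costs, and we settle the complexity of the multi-agent logic. With two or more agents, formulas with $k$ alternating blocks of quantifiers are exactly $k$-fold exponentially more succinct than modal logic, and the lower bound also holds against the modal $\mu$-calculus. With $k+1$ blocks, the outermost being existential, satisfiability and model checking are $k$-NEXPTIME-complete. For the full logic both problems are TOWER-complete. Hardness needs no propositional variables, and for model checking it holds on a fixed model with one state. Two agents are necessary: for one agent we give a doubly exponential translation into modal logic.

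## 1 Introduction

A refinement of a Kripke model is obtained by passing to a bisimilar model and then deleting arrows. In an $a$-refinement, only arrows of agent $a$ may be deleted. Refinement modal logic, $\mathsf{RML}$, has formulas $\forall_a\varphi$ stating that $\varphi$ is true in all $a$-refinements. Bozzelli, van Ditmarsch, French, Hales and Pinchinat [4] axiomatized this logic by reducing every formula to one of the modal logic $\mathsf K$. Their reduction is non-elementary. They showed that a doubly exponential increase in size cannot be avoided. They also showed that satisfiability becomes non-elementary when fixed points are added.

Without fixed points, the complexity is known for one agent. Bozzelli, van Ditmarsch and Pinchinat [5] proved that satisfiability is then complete for alternating exponential time with polynomially many alternations, so that it lies in EXPSPACE. Achilleos and Lampis [1] proved that satisfiability and model checking for the existential fragment are PSPACE-complete, and they located the other bounded-alternation fragments in the exponential-time hierarchy. As far as we know, no stronger lower bound has been established for several agents.

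A second agent makes a large difference, for the following reason.

> *Suppose that every $b$-successor of the actual state has an outgoing $a$-arrow, which we regard as a mark. An $a$-refinement cannot change what is reachable along $b$-arrows, but it can erase marks. So $\forall_a$ quantifies over sets of $b$-successors. Writing $\boxdot\varphi$ for $\Box_b(\Diamond_a\top\to\varphi)$, the formula*
> $$\forall_a\Big(\bigwedge_{l<n}(\boxdot r_l\vee\boxdot\neg r_l)\ \to\ (\boxdot p\vee\boxdot\neg p)\Big)$$
> *says that, among these successors, $p$ is a function of $r_0,\dots,r_{n-1}$. Applied one level further down, the same test says that two functions, each with $2^n$ arguments, coincide. That statement can serve as the antecedent of another test, and so on. Every repetition uses one quantifier and gains one exponential.*

We show that this rate is the best possible. The table gives our results for two or more agents. Here $\Sigma_k$ consists of the formulas with at most $k$ alternating blocks of quantifiers, starting with an existential block, and $\exp_k$ is the $k$-fold exponential. All complexity entries are completeness results.

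| Fragment | Shortest modal equivalent, worst case | Satisfiability | Model checking |
|---|---|---|---|
| $\Sigma_1$ | $2^{\Theta(n)}$ | PSPACE | PSPACE |
| $\Sigma_{k+1}$, $k\ge1$ | $\exp_{k+1}(\Theta(n))$ | $k$-NEXPTIME | $k$-NEXPTIME |
| all of $\mathsf{RML}$ | non-elementary | TOWER | TOWER |

Several ingredients come from earlier work. Nested counters go back to Stockmeyer [11]. Bednarczyk and Demri [2] use them to prove TOWER-hardness of propositionally quantified modal logic on trees. Lück [9] proves a corresponding result for modal team logic, which is invariant under a form of bisimulation, together with an exact hierarchy by modal depth. The formula in our example adapts the definition of dependence in team logic. Ghilardi, Lutz, Wolter and Zakharyaschev [7] show that deciding conservative extensions in $\mathsf K$ is coNEXPTIME-complete, which is an analogue for bisimulation quantifiers of our first NEXPTIME level. The use of removable successors as quantified truth values is taken from [4]. Our normal form is a variant of the disjunctive formulas of [4], and its size analysis parallels the exponential bound on uniform interpolants in [6]. The main new step is to compare counters, and to force all their values to occur, with one refinement quantifier per exponential.

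**Overview of the paper.** Section 2 fixes notation. Section 3 gives the translation into modal logic. Section 4 constructs the counters. Section 5 treats satisfiability and model checking. Section 6 proves that the translation is optimal and deals with the single-agent case.

## 2 Technical preliminaries

**Structures.** We fix a finite set $A$ of agents and a countably infinite set of variables. A model $M=(S,R,V)$ has a set of states, a relation $R_a$ for each agent, and a valuation. A pointed model is written $M_s$.

**Definition 1 (Refinement).** Let $B\subseteq A$. A relation $Z$ between the states of $M$ and $N$ is a *$B$-refinement* if every $(u,v)\in Z$ satisfies:

- **atoms:** $u$ and $v$ satisfy the same variables;
- **back**, for all $a\in A$: each $a$-successor of $v$ is related to some $a$-successor of $u$;
- **forth**, for all $a\notin B$: each $a$-successor of $u$ is related to some $a$-successor of $v$.

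We write $M_s\succeq_B N_t$ if such a relation contains $(s,t)$. A bisimulation is an $\emptyset$-refinement. We say *except for $Q$* when **atoms** is required only of variables outside $Q$.

**Refinement modal logic.** Formulas are in negation normal form:
$$\varphi::=\top\mid\bot\mid p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Box_a\varphi\mid\Diamond_a\varphi\mid\exists_B\varphi\mid\forall_B\varphi .$$
We have $M_s\models\exists_B\varphi$ iff $N_t\models\varphi$ for some $N_t$ with $M_s\succeq_B N_t$, and $\forall_B$ is the dual. We write $\exists_a$ for $\exists_{\{a\}}$. The formula $\neg\varphi$ is the dual of $\varphi$, and $\to$ is an abbreviation.

From [4] we use that $\succeq_B$ is a preorder, that truth is invariant under bisimulation, and that $\exists_B$ is equivalent to the sequence of the $\exists_a$ with $a\in B$.

The *length* $|\varphi|$ is the number of nodes in the syntax tree, a literal being one node. *Modal depth* counts nested boxes and diamonds only. A *modal formula* has no quantifiers.

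**Definition 2 (Alternation classes).** $\Sigma_0=\Pi_0$ is the set of modal formulas. $\Sigma_{k+1}$ is the closure of $\Pi_k$ under $\wedge,\vee,\Box_a,\Diamond_a,\exists_B$. Dually, $\Pi_{k+1}$ is the closure of $\Sigma_k$ under $\wedge,\vee,\Box_a,\Diamond_a,\forall_B$.

**Complexity classes.** Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class $k$-NEXPTIME is nondeterministic time $\exp_k(n^{O(1)})$. The class TOWER is time $\exp_{f(n)}(1)$ with $f$ elementary [10]. Hardness refers to elementary reductions for TOWER, and to polynomial-time reductions otherwise. Model checking takes a finite pointed model and a formula as input.

A satisfiable modal formula with $\ell$ distinct subformulas and modal depth $d$ has a tree model with at most $(\ell+1)^d$ states. Its satisfiability can be decided in space polynomial in $\ell$. Both facts follow from the usual tableau procedure [8].

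## 3 Eliminating refinement quantifiers

In this section we bound the cost of removing the quantifiers.

**Theorem 3.** *Every formula of length $n$ in $\Sigma_k\cup\Pi_k$ is equivalent to a modal formula of length at most $\exp_k(n+3)$, with no new variables and no greater modal depth. This formula can be computed in time polynomial in that bound.*

In particular, the truth of a formula depends only on the variables that occur in it.

**Definition 4 (Normal form).** A *normal form* is a nonempty disjunction of terms. A *term* is a formula
$$\tau=\pi\wedge\bigwedge_{a\in A}\Big(\Box_a\beta_a\wedge\bigwedge_{\gamma\in\Gamma_a}\Diamond_a\gamma\Big),$$
where $\pi$ is a possibly empty conjunction of literals, among which we count $\bot$. The $\beta_a$ and the members of the finite lists $\Gamma_a$ are normal forms, and every $\gamma\in\Gamma_a$ implies $\beta_a$. The conjunct $\Box_a\beta_a$ may be absent, in which case $\beta_a$ is read as $\top$.

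The *weight* of a normal form is the sum of the weights of its terms. The weight of $\tau$ is
$$w(\tau)=1+(\text{number of literals in }\pi)+\sum_a\Big(w(\beta_a)+\sum_{\gamma\in\Gamma_a}w(\gamma)\Big),$$
where an absent $\beta_a$ has weight $0$.

Each occurrence of a term or literal accounts for at most four nodes. So a normal form $\nu$ has length at most $4w(\nu)$.

**Lemma 5.** *For normal forms $\nu,\nu'$ there is a normal form $\nu\otimes\nu'$, equivalent to $\nu\wedge\nu'$, of weight at most $w(\nu)w(\nu')$.*

*Proof.* We use induction on modal depth. By distributivity it suffices to treat two terms $\tau,\tau'$. Their product has propositional part $\pi\wedge\pi'$. For agent $a$, its box formula is $\beta_a\otimes\beta'_a$, and its diamond formulas are $\gamma\otimes\beta'_a$ for $\gamma\in\Gamma_a$ and $\beta_a\otimes\gamma'$ for $\gamma'\in\Gamma'_a$. Absent factors are left out. This is a term equivalent to $\tau\wedge\tau'$.

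Put $x_a=w(\beta_a)$ and $y_a=\sum_{\gamma\in\Gamma_a}w(\gamma)$, and similarly for $\tau'$. Agent $a$ contributes at most
$$x_ax'_a+x_a+x'_a+y_a(x'_a+1)+y'_a(x_a+1)$$
to the weight of the product. These summands, together with $1$ and the two numbers of literals, are distinct summands in the expansion of $w(\tau)w(\tau')$. ⊣

The next lemma restates the reduction axioms of [4] for normal forms.

**Lemma 6.** *For every normal form $\nu$ there is a normal form $\nu^B$, equivalent to $\exists_B\nu$, of weight at most $w(\nu)$.*

*Proof.* Since $\exists_B$ distributes over disjunction, consider a term $\tau$. Define by induction
$$\tau^B=\pi\wedge\bigwedge_{a\notin B}\Box_a\beta_a^B\wedge\bigwedge_{a\in A}\bigwedge_{\gamma\in\Gamma_a}\Diamond_a\gamma^B ,$$
where absent boxes remain absent. This is a term, because $\exists_B\gamma$ implies $\exists_B\beta_a$, and its weight is no greater. The conditions **atoms**, **forth** and **back** show that $\exists_B\tau$ implies the three parts of $\tau^B$.

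Conversely, let $M_s\models\tau^B$. Take a new state $t$ with the valuation of $s$, and attach disjoint models to it as follows.

- For each $a\in A$ and $\gamma\in\Gamma_a$, draw an $a$-arrow to a model of $\gamma$ that is a $B$-refinement of some $a$-successor of $s$.
- For each $a\notin B$ and each $a$-successor $u$ of $s$, draw an $a$-arrow to a model of $\beta_a$ that is a $B$-refinement of $M_u$.

The result is a $B$-refinement of $M_s$. It satisfies $\tau$, since every $\gamma\in\Gamma_a$ implies $\beta_a$. ⊣

*Proof of Theorem 3.* Every $\varphi\in\Sigma_1$ has an equivalent normal form of weight at most $2^{|\varphi|}$. Indeed, literals and constants have weight at most $2$, a modality adds $1$, a disjunction adds the weights, and Lemmas 5 and 6 cover the other cases. By duality, every formula of length $\ell$ in $\Sigma_1\cup\Pi_1$ therefore has a modal equivalent of length at most $2^{\ell+2}$.

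Call it a *round* to replace in this way all maximal subformulas that belong to $\Sigma_1\cup\Pi_1$. A round maps $\Sigma_{j+1}$ into $\Sigma_j$ and $\Pi_{j+1}$ into $\Pi_j$. The replaced subformulas are disjoint, so a round takes length $\ell$ to length at most $2^{\ell+2}$. As $2^{\ell+2}+3\le2^{\ell+3}$, the length after $k$ rounds is at most $\exp_k(n+3)-3$. No step introduces variables or increases modal depth, and each round takes time $2^{O(\ell)}$. ⊣

## 4 Counting with two agents

We fix distinct agents $a$ and $b$, and write $\Box,\Diamond$ for $\Box_b,\Diamond_b$. A *$b$-formula* is a modal formula with no other modalities. A state is *at depth $i$* if it ends a $b$-path of length $i$ from the point of the model.

### 4.1 Codes and marks

Fix $n\ge1$ and put $E_j=\exp_j(n)$. We use variables $r_0,\dots,r_{n-1}$, a variable $q$, and five *letter variables* $p,e,c_1,c_2,c_3$. A *letter* is a valuation of the letter variables. We identify it with a conjunction of five literals.

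**Definition 7 (Code).** A state $u$ is a *$0$-code* if it satisfies exactly one $r_l$. Its *number* is $\#u=l$.

A state $u$ is a *$(j+1)$-code* if its $b$-successors are $j$-codes, every $i<E_j$ is the number of one of them, and successors with equal numbers have equal letters. The *word* of $u$ lists these letters at positions $0,\dots,E_j-1$. For a Boolean combination $\alpha$ of letter variables, $\#_\alpha u$ is the sum of $2^i$ over the positions $i$ whose letter satisfies $\alpha$. The *number* of $u$ is $\#u=\#_pu$.

The level $j$ will always be clear from the context. For $0$-codes we also write $\#_p u$ for $\#u$.

We use two kinds of *mark*, $m_1=\Diamond_aq$ and $m_2=\Diamond_a\neg q$, and we put $m=m_1\wedge m_2$. For $\rho\in\{1,2\}$ let $\langle\rho\rangle\varphi=\Diamond(m_\rho\wedge\varphi)$. Let $X^\rho_i$ be the set of end points of those $b$-paths of length $i$ from the point on which all states after the first satisfy $m_\rho$.

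An $a$-refinement is a bisimulation for the $b$-arrows. Related states therefore satisfy the same $b$-formulas, and if one is a $j$-code then so is the other, with the same number and word. By **back** for $a$, marks can only be lost. Hence, if $M_s\succeq_aN_t$, every state in the set $X_i^\rho$ of $N_t$ is related to a state in the set $X_i^\rho$ of $M_s$.

### 4.2 Comparing codes

Fix $h\ge1$. Call $M_s$ *$h$-layered* if all $b$-successors of $s$ are $(h-1)$-codes. The states at depth $i$, for $1\le i\le h$, are then $(h-i)$-codes. Being $h$-layered is preserved by $a$-refinement. The formula
$$F_i=\bigwedge_{i<l\le h}\Box^l m$$
says that all marks below depth $i$ are present.

Let $\Lambda$ be a finite set of pairs of $b$-formulas. An *$(\alpha,\Lambda)$-clash at depth $i$* is a pair $u\in X^1_i$, $v\in X^2_i$ such that $\#_\alpha u=\#v$ and, for some $(\gamma,\delta)\in\Lambda$, the state $u$ satisfies $\gamma$ and $v$ satisfies $\delta$. At depth $h$ we consider only $\alpha=p$. Put $\Lambda_\alpha=\{(\alpha,\neg p),(\neg\alpha,p)\}$, and define
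$$
\begin{aligned}
\mathrm{No}_i(\Lambda)&=\bigwedge_{(\gamma,\delta)\in\Lambda}\neg\big(\langle1\rangle^i\gamma\wedge\langle2\rangle^i\delta\big),\\
\mathrm{Sep}_h(p,\Lambda)&=\bigwedge_{l<n}\mathrm{No}_h\big(\{(r_l\wedge\gamma,\ r_l\wedge\delta):(\gamma,\delta)\in\Lambda\}\big),\\
\mathrm{Sep}_i(\alpha,\Lambda)&=\forall_a\Big(\big(F_i\wedge\mathrm{Sep}_{i+1}(p,\Lambda_\alpha)\big)\to\mathrm{No}_i(\Lambda)\Big)\qquad(1\le i<h).
\end{aligned}
$$
Note that $\mathrm{Sep}_i(\alpha,\Lambda)\in\Pi_{h-i}$, and that the recursion makes a single call. We add a superscript $h$ to these formulas when needed.

**Lemma 8.** *Let $1\le i\le h$, and let $M_s$ be $h$-layered and satisfy $F_i$. Then $M_s\models\mathrm{Sep}_i(\alpha,\Lambda)$ iff $M_s$ has no $(\alpha,\Lambda)$-clash at depth $i$.*

*Proof.* We use downward induction on $i$. The case $i=h$ is immediate. Let $i<h$.

Consider an $h$-layered model $N_t$ that satisfies $F_i$. It also satisfies $F_{i+1}$, and its set $X^\rho_{i+1}$ consists of all $b$-successors of members of $X_i^\rho$. By the induction hypothesis, $\mathrm{Sep}_{i+1}(p,\Lambda_\alpha)$ holds iff, for all $u\in X_i^1$ and $v\in X^2_i$, the truth value of $\alpha$ at each position of $u$ equals that of $p$ at the same position of $v$. Thus
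$$N_t\models\mathrm{Sep}_{i+1}(p,\Lambda_\alpha)\quad\text{iff}\quad\#_\alpha u=\#v\ \text{ for all }u\in X^1_i,\ v\in X^2_i.\tag{1}$$

Suppose that $\mathrm{Sep}_i(\alpha,\Lambda)$ fails in $M_s$. Then some $a$-refinement $N_t$ satisfies the antecedent and falsifies $\mathrm{No}_i(\Lambda)$. By (1), the two witnesses to the failure of $\mathrm{No}_i(\Lambda)$ form a clash in $N_t$. They are related to states in the sets $X^1_i$ and $X^2_i$ of $M_s$, and those states form a clash in $M_s$.

Conversely, let $u,v$ form a clash in $M_s$. After unravelling we may assume that $M_s$ is a tree. At all states of depth $i$ other than $u$, delete the $a$-arrows to $q$-states. At all states of depth $i$ other than $v$, delete the $a$-arrows to $\neg q$-states. The result is an $a$-refinement that satisfies $F_i$ and has $X^1_i=\{u\}$ and $X^2_i=\{v\}$. It satisfies the antecedent by (1), and it falsifies $\mathrm{No}_i(\Lambda)$. ⊣

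### 4.3 Forcing all numbers to occur

The usual way to obtain all numbers is to require that every number has a successor. That would cost an additional alternation. We use diagonalization instead. For $h\ge2$ let
$$\mathrm{All}=\forall_a\Big(\big(F_2\wedge\mathrm{Sep}_2(p,\Lambda_p)\big)\to\neg\Box(m\wedge\Diamond m)\Big).$$
This formula belongs to $\Pi_{h-1}$.

**Lemma 9.** *Let $M_s$ be $h$-layered and satisfy $F_0$. Then $M_s\models\mathrm{All}$ iff every $z<E_{h-1}$ is the number of a $b$-successor of $s$.*

*Proof.* Suppose that $z$ is missing, and assume that $M_s$ is a tree. Call a state $u$ at depth $2$ *selected* if its value of $p$ differs from the bit of $z$ at position $\#u$. Delete all $a$-arrows leaving the unselected states at depth $2$. Selected states with equal numbers agree on $p$, so the resulting refinement satisfies $F_2$ and, by Lemma 8, $\mathrm{Sep}_2(p,\Lambda_p)$. Every $b$-successor of $s$ has a number different from $z$, and hence has a selected successor. So $\Box(m\wedge\Diamond m)$ holds in the refinement, and $\mathrm{All}$ fails in $M_s$.

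Conversely, let an $a$-refinement $N_t$ satisfy $F_2$, $\mathrm{Sep}_2(p,\Lambda_p)$ and $\Box(m\wedge\Diamond m)$. Let $Y$ be the set of its states at depth $2$ that satisfy $m$. Then $Y\subseteq X^1_2\cap X^2_2$, so by Lemma 8 members of $Y$ with equal numbers agree on $p$. We can therefore choose $z<E_{h-1}$ such that, for every $u\in Y$, the bit of $z$ at position $\#u$ differs from the value of $p$ at $u$. Every $b$-successor of $t$ has a successor in $Y$, so its number is not $z$. By **forth** for $b$, the same holds for the $b$-successors of $s$. ⊣

### 4.4 Counters

The remaining letter variables record three additions. Put $\eta_1=\top$, $\eta_2=\neg e$, $\eta_3=e$, and $\iota=\neg e\wedge c_1\wedge c_2\wedge c_3$. For letters $\gamma,\delta$, write $\gamma\leadsto\delta$ if they disagree on $e$ and, for $l=1,2,3$,
$$\delta\models c_l\quad\text{iff}\quad\gamma\models c_l\wedge(p\vee\neg\eta_l).$$

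**Definition 10 (Counter).** A word is *correct* if its first letter satisfies $\iota$ and consecutive letters are related by $\leadsto$. A *$0$-counter* is a $0$-code. A *$(j+1)$-counter* is a $(j+1)$-code whose word is correct and whose $b$-successors are $j$-counters.

Every sequence of values of $p$ extends to exactly one correct word. Hence there are finite tree-shaped $j$-counters with any number below $E_j$. The letter of the root can be chosen freely, and both marks can be attached to all states on $b$-paths.

In a correct word, $e$ is true at the odd positions. The variable $c_l$ is the carry that arises when $1$ is added to the number written on the positions satisfying $\eta_l$. Let $\alpha_l$ be the exclusive disjunction of $p$ and $c_l\wedge\eta_l$. For a $j$-counter $u$ with $j\ge1$ we obtain
$$\#_{\alpha_1}u=\#u+1 \bmod E_j.\tag{2}$$
If $E_{j-1}$ is even, put $L=2^{E_{j-1}/2}$. Identify a number below $E_j$ with the pair $(x,y)\in\mathbb Z_L^2$ written on its even and its odd positions. Then
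$$\#u=(x,y)\quad\text{implies}\quad\#_{\alpha_2}u=(x+1,y)\ \text{ and }\ \#_{\alpha_3}u=(x,y+1).\tag{3}$$

**Lemma 11.** *For $h\ge1$ one can construct, in time polynomial in $h+n$, a formula $G_h\in\Pi_{h-1}$ with the following property. If $M_s\models F^h_0$, then $M_s\models G_h$ iff $s$ is an $h$-counter.*

*Proof.* Let $G_0$ say that exactly one $r_l$ is true. With $\gamma,\delta$ ranging over letters, let
$$G_1=\Box G_0\wedge\Box(r_0\to\iota)\wedge\bigwedge_{l<n}\Big(\Diamond r_l\wedge\bigvee_\gamma\Box(r_l\to\gamma)\Big)\wedge\bigwedge_{l<n-1}\ \bigwedge_{\gamma\not\leadsto\delta}\neg\big(\Diamond(r_l\wedge\gamma)\wedge\Diamond(r_{l+1}\wedge\delta)\big).$$
This spells out the definition of a $1$-counter. For $h\ge2$ let
$$
\begin{aligned}
G_h={}&\Box G_{h-1}\wedge\mathrm{All}^h\wedge\mathrm{Sep}^h_1\big(p,\{(\gamma,\delta):\gamma\ne\delta\}\big)\\
&\wedge\ \Box(\Box\neg p\to\iota)\wedge\mathrm{Sep}^h_1\big(\alpha_1,\{(\gamma,\ \delta\wedge\Diamond p):\gamma\not\leadsto\delta\}\big).
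\end{aligned}
$$
Assume $F_0^h$. The $b$-successors of $s$ satisfy $F^{h-1}_0$, so by induction the first conjunct says that they are $(h-1)$-counters. When this is the case, $M_s$ is $h$-layered, and $X_1^1=X_1^2$ is the set of all $b$-successors of $s$.

By Lemmas 9 and 8, the next two conjuncts then say that $s$ is an $h$-code. A successor has number $0$ iff it satisfies $\Box\neg p$, so the fourth conjunct says that the first letter satisfies $\iota$. By Lemma 8 and (2), the last conjunct says that consecutive letters are related by $\leadsto$. The formula $\Diamond p$ exempts the step from the last position back to position $0$.

Finally, $G_h$ consists of one copy of $G_{h-1}$ and a fixed number of $\Pi_{h-1}$ formulas of polynomial length. ⊣

## 5 Complexity

We now classify the two decision problems.

**Theorem 12.** *Let $|A|\ge2$.*

1. *Satisfiability and model checking for $\Sigma_1$ are PSPACE-complete.*
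2. *For $k\ge1$, satisfiability for $\Pi_k$, satisfiability for $\Sigma_{k+1}$, and model checking for $\Sigma_{k+1}$ are $k$-NEXPTIME-complete.*
3. *Satisfiability and model checking for $\mathsf{RML}$ are TOWER-complete.*

*The lower bounds in 2 and 3 hold for formulas without variables. For model checking they hold on a fixed one-state model.*

Model checking for $\Pi_{k+1}$ is the complementary problem, and so it is co-$k$-NEXPTIME-complete. Hardness in item 1 is already known for one agent [1].

### 5.1 Upper bounds

The outermost existential block need not be eliminated. We replace it by fresh variables, following the relativization of [4].

**Lemma 13.** *From $\varphi\in\Sigma_1$ one can compute in polynomial time a modal formula $\varphi^\flat$, of the same modal depth, that is satisfiable iff $\varphi$ is.*

*Proof.* Give each quantifier occurrence its own fresh variable, and let $Q(\varphi)$ be the set of these variables. The operation $\flat$ fixes literals and constants and commutes with connectives and modalities. If the variable of $\exists_B\psi$ is $x$, we obtain $(\exists_B\psi)^\flat$ from $\psi^\flat$ by changing, for all $c\in B$, each $\Box_c\xi$ into $\Box_c(x\to\xi)$ and each $\Diamond_c\xi$ into $\Diamond_c(x\wedge\xi)$. The length of $\varphi^\flat$ is $O(|\varphi|^2)$.

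Let $N|x$ be $N$ without the arrows of agents in $B$ that lead to $\neg x$-states. Then $N_t\models(\exists_B\psi)^\flat$ iff $(N|x)_t\models\psi^\flat$. Since $N|x$ is a $B$-refinement of $N$, induction shows that $\varphi^\flat$ implies $\varphi$.

For the converse we prove the following by induction: *if $M_s\models\varphi$, then $\varphi^\flat$ has a model that is bisimilar to $M_s$ except for $Q(\varphi)$.* Literals, constants and disjunctions are immediate.

*Case $\Box_c\psi$ or $\Diamond_c\psi$.* Take a new point with the valuation of $s$. For every arrow from $s$ to a state $u$, draw an arrow of the same agent to a separate copy of $M_u$. If the agent is $c$ and $M_u\models\psi$, use instead the model that the induction hypothesis gives for $M_u$.

*Case $\psi_1\wedge\psi_2$.* Let $Z_i$ be the bisimulation, except for $Q(\psi_i)$, between $M$ and the model $N^i$ obtained for $\psi_i$. Form the model of all triples $(u,v_1,v_2)$ with $(u,v_i)\in Z_i$, with componentwise arrows. The sets $Q(\psi_i)$ are disjoint. Evaluate the variables in $Q(\psi_i)$ at $v_i$ and the others at $u$. The three projections are bisimulations except for $Q(\varphi)$, $Q(\psi_2)$ and $Q(\psi_1)$, respectively. So the triple of the three points is as required.

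*Case $\exists_B\psi$, with variable $x$.* Apply the induction hypothesis to a refinement that satisfies $\psi$. This gives $K_t\models\psi^\flat$ and a relation $Z$, containing $(s,t)$, that is a $B$-refinement from $M$ to $K$ except for $Q(\psi)$. Let $N$ be the disjoint union of $M$ and the set $Z$, the latter with componentwise arrows and the valuation of the second component. For $c\in B$, add a $c$-arrow from each $(u,v)\in Z$ to each $c$-successor of $u$ in $M$. Make $x$ true exactly on $Z$.

The first projection, together with the identity on $M$, is a bisimulation between $N$ and $M$ except for $Q(\varphi)$. In $N|x$ only pairs are reachable from $(s,t)$, and on these the second projection is a bisimulation with $K$ except for $x$. Hence $N_{(s,t)}\models\varphi^\flat$. ⊣

*Proof of the upper bounds in Theorem 12.* Let $\varphi\in\Sigma_{k+1}$ have length $n$ and modal depth $d\le n$. Apply $k$ rounds from the proof of Theorem 3, and then Lemma 13. The result is an equisatisfiable modal formula whose depth is at most $d$ and whose length is polynomial in $\exp_k(n+3)$. For $k=0$ we test it in polynomial space. For $k\ge1$ we guess and check a model of size $\exp_k(n+3)^{O(d+1)}$, which is at most $\exp_k(n^{O(1)})$.

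For model checking on $M_s$, take a fresh variable $x_u$ for each state $u$. Let $\lambda_u$ describe the valuation of $u$ on the variables of $\varphi$. Put
$$\chi_0=\bigwedge_u\Big(x_u\to\lambda_u\wedge\bigwedge_{c\in A}\big(\Box_c\bigvee_{uR_cv}x_v\wedge\bigwedge_{uR_cv}\Diamond_cx_v\big)\Big),\qquad\chi_{i+1}=\chi_0\wedge\bigwedge_{c\in A}\Box_c\chi_i .$$
The formula $x_s\wedge\chi_d$ holds in $M_s$ when each $x_u$ is true just at $u$. Every model of it agrees with $M_s$ on the modal formulas of depth at most $d$ in the variables of $\varphi$. By Theorem 3, $M_s\models\varphi$ iff $\varphi\wedge x_s\wedge\chi_d$ is satisfiable. We conjoin $x_s\wedge\chi_d$ after translating $\varphi$. It has polynomially many distinct subformulas and depth at most $d+1$, so the same bounds apply.

These procedures are uniform in $k$, and every formula of length $n$ lies in $\Sigma_{n+1}$. This gives membership in TOWER. ⊣

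### 5.2 Lower bounds

A *tiling system* consists of a finite set $T$ of tiles, relations $T_{\rm hor},T_{\rm ver}\subseteq T^2$, and a tile $t_0$. It *tiles* $\mathbb Z_L^2$ if some $f:\mathbb Z_L^2\to T$ satisfies $f(0,0)=t_0$ and, for all $x,y$,
$$(f(x,y),f(x+1,y))\in T_{\rm hor},\qquad(f(x,y),f(x,y+1))\in T_{\rm ver}.$$

**Proposition 14** [3, Theorem 6.1.2]. *For every nondeterministic Turing machine there are a polynomial $P$ and a polynomial-time map from inputs $w$ to tiling systems with the following properties. If the machine accepts $w$ within $t$ steps, the system tiles $\mathbb Z_L^2$ for all $L\ge P(t+|w|)$. If it does not accept $w$, the system tiles $\mathbb Z_L^2$ for no $L\ge|w|+2$.*

The formulation in [3] prescribes an initial segment of the first row. To obtain a single initial tile, add private copies of the tiles in that segment, each of which forces the next copy to its right.

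**Lemma 15.** *Given a tiling system, $k\ge1$ and an even $n\ge2$, both in unary, one can compute in polynomial time a formula $\Phi\in\Pi_k$ that is satisfiable iff the system tiles $\mathbb Z_L^2$, where $L=2^{E_{k-1}/2}$. Its quantifiers are all for agent $a$.*

*Proof.* Regard the tiles as new variables, and let $\mathrm{One}$ say that exactly one of them is true. With $h=k+1$, put
$$
\begin{aligned}
\Phi={}&F_0\wedge\Box G_k\wedge\mathrm{All}\wedge\Box\,\mathrm{One}\wedge\Box(\Box\neg p\to t_0)\wedge\mathrm{Sep}_1\big(p,\{(t,t')\in T^2:t\ne t'\}\big)\\
&\wedge\ \mathrm{Sep}_1\big(\alpha_2,T^2\setminus T_{\rm hor}\big)\wedge\mathrm{Sep}_1\big(\alpha_3,T^2\setminus T_{\rm ver}\big).
\end{aligned}
$$
Let $M_s\models\Phi$. By Lemmas 11 and 9, the $b$-successors of $s$ are $k$-counters, and every element of $\mathbb Z_L^2$ occurs as a number. Each successor carries one tile, which by Lemma 8 depends only on its number. This defines $f$, with $f(0,0)=t_0$. By Lemma 8 and (3), the last two conjuncts are the horizontal and vertical conditions.

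Conversely, given a tiling $f$, let $s$ have one $b$-successor for each $(x,y)$: a fully marked $k$-counter with that number, labelled with $f(x,y)$. The same lemmas give $M_s\models\Phi$. ⊣

We have $L\ge\exp_k(n/2)$. For a problem in $k$-NEXPTIME, a value of $n$ polynomial in $|w|$ therefore makes $L$ large enough for Proposition 14. For a problem in TOWER, values of $k$ and $n$ elementary in $|w|$ suffice. As $\Pi_k\subseteq\Sigma_{k+1}$, this proves the lower bounds for satisfiability.

### 5.3 No variables and one state

Variables can be encoded by $b$-paths, which $a$-refinements preserve.

**Lemma 16.** *Let $\varphi\in\Pi_k$ have quantifiers for agent $a$ only. One can compute in polynomial time a variable-free $\varphi^*\in\Pi_k$ that is satisfiable iff $\varphi$ is.*

*Proof.* Let $p_1,\dots,p_l$ be the variables of $\varphi$. Put
$$\theta=\Diamond\Box\bot\wedge\Diamond\Diamond\top,\qquad\pi_i=\Diamond(\neg\theta\wedge\Diamond^{i+1}\Box\bot).$$
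Obtain $\varphi^*$ by replacing $p_i$ with $\pi_i$, each $\Box\xi$ with $\Box(\theta\to\xi)$, and each $\Diamond\xi$ with $\Diamond(\theta\wedge\xi)$. Given $M$, obtain $M^\circ$ by deleting the $b$-arrows into $\neg\theta$-states, making $p_i$ true where $\pi_i$ holds in $M$, and making all other variables false. We claim that $M_s\models\psi^*$ iff $M^\circ_s\models\psi$, for every subformula $\psi$ of $\varphi$.

Only the quantifier step of the induction needs an argument. An $a$-refinement from $M$ to $N$ preserves $\theta$ and the $\pi_i$, so it is also an $a$-refinement from $M^\circ$ to $N^\circ$. It remains to show that every $a$-refinement $K_t$ of $M^\circ_s$ is bisimilar to $N^\circ$ for some $a$-refinement $N$ of $M_s$.

Let $Z$ witness $M^\circ_s\succeq_aK_t$. Let $N$ be the disjoint union of $M$ and $Z$. Pairs have the componentwise arrows of $M^\circ$ and $K$, and the valuation that their first component has in $M$. Add a $b$-arrow from each $(u,v)\in Z$ to each $b$-successor of $u$ in $M$ that falsifies $\theta$. The first projection, with the identity on $M$, witnesses $M_s\succeq_aN_{(s,t)}$. Thus $(u,v)$ satisfies in $N$ the same $b$-formulas as $u$ does in $M$. Consequently the added arrows disappear in $N^\circ$, the arrows between pairs remain, and the second projection is a bisimulation between $N^\circ_{(s,t)}$ and $K_t$. This proves the claim.

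So $\varphi$ is satisfiable if $\varphi^*$ is. Conversely, take a model of $\varphi$. Give each state new $b$-successors that start disjoint $b$-paths of length $0$, of length $1$, and of length $i+1$ for each $p_i$ true at that state. In the resulting model $M$, exactly the old states satisfy $\theta$, and $\pi_i$ holds at an old state iff $p_i$ did. The old part of $M^\circ$ is thus the given model, as far as $p_1,\dots,p_l$ are concerned. By the claim, $\varphi^*$ is satisfiable. ⊣

Let $U_u$ have one state, a loop for every agent, and no true variables. Every pointed model without true variables is an $A$-refinement of $U_u$. Hence $\Phi^*$ is satisfiable iff $U_u\models\exists_A\Phi^*$. Since $\exists_A\Phi^*\in\Sigma_{k+1}$, this completes the proof of Theorem 12.

## 6 Succinctness

### 6.1 Two agents

We show that none of the exponentials in Theorem 3 can be saved, even if fixed points are allowed in the translation.

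**Theorem 17.** *Let $|A|\ge2$. For all $k,n\ge1$ there is a formula $\varphi_{k,n}\in\Pi_k$ of length $O(kn+k^2)$ such that every equivalent formula of modal logic, or of the modal $\mu$-calculus, has length at least $\exp_k(n)$.*

*Proof.* Take $h=k+1$ and $\varphi_{k,n}=\mathrm{Sep}_1(p,\Lambda_p)$. For the length bound, write each $F_i$ in the nested form $\Box^{i+1}(m\wedge\Box(m\wedge\cdots))$, which has length $O(k)$.

For $i<E_k$ and $z\in\{0,1\}$, fix a fully marked $k$-code $C_{i,z}$ with number $i$ at which $p$ has value $z$. For functions $f,g:\{0,\dots,E_k-1\}\to\{0,1\}$, add a state $s_{f,g}$ with no true variables and no incoming arrows. Its outgoing arrows are $b$-arrows to all $C_{i,f(i)}$ and all $C_{i,g(i)}$. By Lemma 8, $\varphi_{k,n}$ holds at $s_{f,g}$ iff $f=g$.

Let $\psi$ be an equivalent formula in negation normal form, with no fixed-point variable bound twice. We evaluate its subformulas by reading each free fixed-point variable as the fixed point that binds it. Let $D(f)$ be the set of subformulas $\Box\xi$ and $\Diamond\xi$ of $\psi$ that hold at $s_{f,f}$. A formula $\Box\xi$ holds at $s_{f,g}$ iff it lies in $D(f)\cap D(g)$. A formula $\Diamond\xi$ holds there iff it lies in $D(f)\cup D(g)$.

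Suppose that $D(f)=D(g)$. Then $s_{f,f}$ and $s_{f,g}$ agree on all literals and on all subformulas that begin with a modality. It follows that they agree on $\psi$. For modal logic this is immediate. For the $\mu$-calculus, a play of the evaluation game stays at its initial state until it reaches a modality and never returns there, so the games from the two states have the same winner. Hence $f=g$.

Thus $D$ is injective on a set of $2^{E_k}$ functions, and $\psi$ has at least $E_k$ subformulas. ⊣

Negation gives the same bound for $\Sigma_k$. When the number of alternations is unbounded, we obtain a tower of linear height.

**Corollary 18.** *Let $|A|\ge2$. For formulas with at most $\ell$ distinct subformulas, the worst-case length of a shortest modal equivalent is $\exp_{\Theta(\ell)}(1)$.*

*Proof.* Such a formula has length at most $2^\ell$ and lies in $\Sigma_{\ell+1}$, so Theorem 3 gives the upper bound. For the lower bound take $\varphi_{k,1}$, this time with $F_i$ written as $\Box^{i+1}m\wedge F_{i+1}$. The formulas $F_i$, $\Box^im$ and $\langle\rho\rangle^i\gamma$ are then shared between the levels, and so are their duals. There are $O(k)$ distinct subformulas in all. ⊣

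### 6.2 The single-agent case

The arguments of Section 4 remain valid with $\forall_B$ in place of $\forall_a$, provided that $a\in B$ and $b\notin B$. So any quantifier with $\emptyset\ne B\ne A$ is enough for Theorem 17. We finish by showing that the quantifier for all agents behaves differently.

**Theorem 19.** *A formula of length $n$ whose only quantifiers are $\exists_A$ and $\forall_A$ has a modal equivalent of length $2^{2^{O(n)}}$. In particular, this holds for all single-agent formulas.*

Hence the number of exponentials in the single-agent lower bound of [4] is optimal. The proof uses a version, for refinements, of the exponential model property of [5].

A *homomorphism* from a tree into $M_s$ preserves arrows and valuations and sends the root to $s$. A tree is an $A$-refinement of $M_s$ iff it has such a homomorphism. The *level* of an occurrence of a subformula is the number of modalities above it. Let $d_l(\varphi)$ count the occurrences of diamonds of level $l$ in $\varphi$.

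**Lemma 20.** *Let $\varphi$ be as in Theorem 19, and let $M_s\models\varphi$. Then $\varphi$ holds in a finite tree $T$ with $M_s\succeq_AT$, in which each node at distance $l$ from the root has at most $d_l(\varphi)$ children. In particular, $T$ has at most $\prod_l(1+d_l(\varphi))\le2^{|\varphi|}$ nodes.*

*Proof.* We use induction on $|\varphi|$. Call an occurrence of a subformula *outer* if it is not in the scope of a quantifier. We construct $T$ and a homomorphism $g$ into $M_s$, starting from the root. Each node $u$ at distance $l$ from the root is treated as follows.

- For each outer $\Diamond_c\psi$ of level $l$ that is true at $g(u)$, add a $c$-child of $u$ and map it to a witness.
- For each outer $\exists_A\psi$ of level $l$ that is true at $g(u)$, apply the induction hypothesis to a refinement of $M_{g(u)}$ that satisfies $\psi$. The resulting tree has a homomorphism into $M_{g(u)}$. Graft it onto $T$ by identifying its root with $u$, and extend $g$ accordingly.

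The children of $u$ come from these two steps and from at most one earlier graft, namely the one that created $u$. These sources are accounted for by disjoint sets of diamond occurrences of level $l$. This gives the bound on the number of children.

Now an outer subformula of level $l$ that is true at $g(u)$ is true at $u$, for every $u$ at distance $l$ from the root. This follows by induction on the subformula. Literals and connectives are clear. Diamonds are covered by the first step, and boxes by the fact that $g$ preserves arrows. For $\exists_A\psi$, the grafted tree is a refinement of $T_u$. For $\forall_A\psi$, every refinement of $T_u$ is a refinement of $M_{g(u)}$. ⊣

*Proof of Theorem 19.* It suffices to translate each outermost quantified subformula, and by duality we need only consider $\exists_A\psi$. For a finite tree $T$ labelled with valuations of the variables of $\psi$, define $\delta_T$ recursively. It is the conjunction of the literals true at the root and of the formulas $\Diamond_c\delta_{T'}$, for the subtrees $T'$ at the $c$-children of the root.

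Then $M_s\models\delta_T$ iff $T$ becomes an $A$-refinement of $M_s$ under some valuation of the other variables. By Lemma 20, $\exists_A\psi$ is equivalent to the disjunction of the $\delta_T$ over all trees $T\models\psi$ with at most $2^n$ nodes. There are $2^{O(n2^n)}$ such trees, and each $\delta_T$ has length $O(n2^n)$. ⊣

## 7 Conclusions and perspectives

**Conclusions.** Once a refinement quantifier leaves the arrows of some agent intact, each alternation costs exactly one exponential. The doubly exponential succinctness bound of [4] thereby becomes a tower, and the non-elementary complexity that [4] obtains with fixed points already arises with two agents and no fixed points. Every level of the alternation hierarchy has matching upper and lower bounds.

**Further research.** One quantitative gap remains. If alternation is unbounded and the input is measured by its length $\ell$, instead of its number of distinct subformulas, our results place the height of the tower only between $\Omega(\sqrt\ell)$ and $O(\ell)$. We have also considered only the class of all models. Over $\mathcal S5$ and $\mathcal{KD}45$ models, marks cannot be erased freely and long paths must alternate between agents, so those classes need a separate argument.

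## References

[1] A. Achilleos and M. Lampis. Closing a gap in the complexity of refinement modal logic. arXiv:1309.5184, 2013.

[2] B. Bednarczyk and S. Demri. Why does propositional quantification make modal and temporal logics on trees robustly hard? *Logical Methods in Computer Science*, 18(3), 2022.

[3] E. Börger, E. Grädel, and Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.

[4] L. Bozzelli, H. van Ditmarsch, T. French, J. Hales, and S. Pinchinat. Refinement modal logic. *Information and Computation*, 239, 2014. arXiv:1202.3538.

[5] L. Bozzelli, H. van Ditmarsch, and S. Pinchinat. The complexity of one-agent refinement modal logic. *Theoretical Computer Science*, 603, 2015.

[6] B. ten Cate, W. Conradie, M. Marx, and Y. Venema. Definitorially complete description logics. In *Proceedings of KR*, 2006.

[7] S. Ghilardi, C. Lutz, F. Wolter, and M. Zakharyaschev. Conservative extensions in modal logic. In *Advances in Modal Logic 6*, pages 187–207. College Publications, 2006.

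[8] J. Y. Halpern and Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence*, 54, 1992.

[9] M. Lück. Canonical models and the complexity of modal team logic. *Logical Methods in Computer Science*, 15(2), 2019.

[10] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Transactions on Computation Theory*, 8(1), 2016.

[11] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.
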